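# The Electroweak Penguin Contribution to ε′/ε in the Chiral Limit from Pion Matrix Elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the chiral-limit matrix elements of the electroweak penguin operators $Q_{7,8}$ from published lattice results for their $\pi^-\to\pi^+$ partners. The method is free of duality violation. We extend the $\overline{\rm MS}$ matching of $Q_8$ from one to three loops at leading order in $1/N_c$, which reduces its dependence on the intermediate scheme from 4.7% to 1.0%. We then remove the pion mass, fixing the required counterterm from $K^0$–$\bar K^0$ mixing. With the strange sea quark at its physical mass, we obtain $[\epsilon'/\epsilon]_{\rm EWP}=(-9.2\pm0.5)\cdot10^{-4}$. With all three flavors massless, the result is $(-7.2\pm1.0)\cdot10^{-4}$. We also predict the dimension-six coefficient of the V−A correlator, $a_6=(-32\pm4)\cdot10^{-4}\ {\rm GeV}^6$.

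## I. Introduction

Direct CP violation in kaon decay is measured to be $\epsilon'/\epsilon=(16.6\pm2.3)\cdot10^{-4}$ [1]. In the Standard Model, a positive gluonic penguin term is partly cancelled by the electroweak penguin (EWP) operator

$$Q_8=\bar s_a\Gamma^\mu_Ld_b\left(\bar u_b\Gamma^R_\mu u_a-\tfrac12\bar d_b\Gamma^R_\mu d_a-\tfrac12\bar s_b\Gamma^R_\mu s_a\right).\tag{1}$$

Here $\Gamma^\mu_{L,R}=2\gamma^\mu P_{L,R}$, and $a,b$ are color indices. The operator $Q_7$ has the other color contraction. We use the normalization of Cirigliano, Donoghue, Golowich and Maltman [2],

$${\cal M}_i=\frac{\langle(\pi\pi)_{I=2}|Q_i|K^0\rangle}{1\ {\rm GeV}^3},\qquad[\epsilon'/\epsilon]_{\rm EWP}=-10^{-3}\,{\cal M}_8(2\ {\rm GeV}),\tag{2}$$

in the $\overline{\rm MS}$-NDR scheme. As in that work, the prefactor is held fixed, so errors refer to the matrix element alone.

In the chiral limit, ${\cal M}_{7,8}$ are given by the vacuum condensates which govern the V−A correlator at short distances [3]. Applying finite energy sum rules to τ decay data, Ref. [2] found

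$$[\epsilon'/\epsilon]_{\rm EWP}=(-15.0\pm2.7)\cdot10^{-4}.\tag{3}$$

This 18% error includes neither duality violation nor the quark mass dependence of the condensates. Later analyses which model duality violation have larger errors [4,5], and the revised ALEPH data give ${\cal M}_8=1.14\pm0.53$ [6]. Ref. [7] extended the relations to one chiral loop and compared them with lattice $K\to\pi\pi$ data.

The same chiral multiplet contains operators which mediate $K^0\to\bar K^0$ and $\pi^-\to\pi^+$. The first transition was used to estimate ${\cal M}_{7,8}$ in quenched QCD [8]. Cirigliano, Dekens, Graesser and Mereghetti used kaon amplitudes to estimate the second, which enters neutrinoless double beta decay [9]. The pion amplitude has since been computed on the lattice [10,11], most recently and precisely by Boyle *et al.* at the physical pion mass [12].

In this paper we use the relation of Ref. [9] in the opposite direction. The advantage is that the valence mass corrections are then of order $M_\pi^2$ rather than $M_K^2$. Sect. II derives the chiral relations, Sect. III treats the matching and the extrapolation, and Sect. IV gives the matrix elements. We conclude in Sect. V. All lattice numbers are taken from the literature.

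## II. Chiral Properties of the Left-Right Operators

For traceless flavor matrices $\lambda,\lambda'$, define

$$\Theta_7(\lambda,\lambda')=(\bar q_L^a\gamma^\mu\lambda q_L^a)(\bar q_R^b\gamma_\mu\lambda'q_R^b),\qquad\Theta_8(\lambda,\lambda')=(\bar q_L^a\gamma^\mu\lambda q_L^b)(\bar q_R^b\gamma_\mu\lambda'q_R^a).\tag{4}$$

The vacuum operators of Ref. [2] are ${\cal O}_1=\Theta_7(\tau_3,\tau_3)$ and $\frac13{\cal O}_1+\frac12{\cal O}_8=\Theta_8(\tau_3,\tau_3)$. The pion amplitudes are

$$P_i=\langle\pi^+|\Theta_i(\tau^+,\tau^+)|\pi^-\rangle.\tag{5}$$

In Ref. [12], $P_7$ and $P_8$ are called $\langle{\cal O}_1\rangle$ and $\langle{\cal O}_1'\rangle$.

### A. Getting ${\cal M}_{7,8}$ from the Pion Amplitude

Each $\Theta_i$ has a unique realization without derivatives or masses, $g_i\,{\rm tr}(\lambda U^\dagger\lambda'U)$. Here $U=e^{i\Phi}$ and $\Phi=\sqrt2\,\phi/F$, with $F$ the decay constant in the limit considered. Expanding to zeroth and second order in $\Phi$ gives

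$$\langle0|\Theta_i(\tau_3,\tau_3)|0\rangle=2g_i,\qquad P_i=4g_i/F^2.\tag{6}$$

The soft-meson theorem of Refs. [2,3] states that ${\cal M}_i=-2\langle0|\Theta_i(\tau_3,\tau_3)|0\rangle/F^3$, in GeV units. Hence, in the chiral limit,

$${\cal M}_i=-P_i/F.\tag{7}$$

At our precision, two limits must be distinguished.

1. **The valence limit, ${\cal M}^V_i$.** The soft-meson formula is evaluated with $m_u=m_d=0$ and the strange sea quark at its physical mass. This is the amplitude for a kaon with massless valence quarks. Eq. (6) remains exact, since it needs only two-flavor symmetry.
2. **The three-flavor limit, ${\cal M}^\chi_i$.** The strange sea quark is also massless.

Ref. [2] does not separate the two. Its inputs, physical τ data and $F=87$ MeV, correspond most closely to the first. We determine both.

### B. Quark Mass Dependence

Let $G_P=F_PM_P^2/(m_1+m_2)$ for a meson $P$ with quark flavors 1 and 2. Define bag parameters by

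$$P_8=-2G_\pi^2\,b_8^\pi,\qquad P_7=-\tfrac23G_\pi^2\,b_7^\pi.\tag{8}$$

Their kaon analogues $b_8^K$ and $b_7^K$ are the mixing parameters ${\cal B}_4$ and ${\cal B}_5$ of Ref. [13]. We write

$$\xi_P=\frac{M_P^2}{(4\pi F_\pi)^2},\qquad\ell_P=\xi_P\ln\frac{M_P^2}{\nu^2},$$

where $\nu$ is the chiral scale. The one-loop corrections are contained in Refs. [9,14]. We derive the form we need by separating factorizable from nonfactorizable loops [15].

The operator is $g_iU_{12}(U^\dagger)_{12}$. Set $U=ue^{i\zeta}u$, with $\zeta$ the quantum field [16]. Loops confined to one factor also occur in the pseudoscalar density and are absorbed in $G_P^2$. What remains is $\langle(u\zeta u)_{12}(u^\dagger\zeta u^\dagger)_{12}\rangle$.

Both external mesons belong to the component $\Phi_{12}\equiv p$. We may therefore take $u^{\pm1}=1\pm\frac i2pE_{12}$, where $E_{12}$ is a matrix unit. The tree amplitude is $p^2$, and

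$$(u\zeta u)_{12}=\zeta_{12}+\tfrac i2p\,(\zeta_{11}+\zeta_{22})-\tfrac14p^2\zeta_{21}.\tag{9}$$

The second factor follows from $p\to-p$. The nonfactorizable term is thus

$$\langle\zeta_{12}^2\rangle-\tfrac12p^2\langle\zeta_{12}\zeta_{21}\rangle+\tfrac14p^2\langle(\zeta_{11}+\zeta_{22})^2\rangle.\tag{10}$$

The last two averages are tadpoles. One has $\langle\zeta_{12}\zeta_{21}\rangle=2\ell_P$, while $\langle(\zeta_{11}+\zeta_{22})^2\rangle$ is $\frac43\ell_\eta$ for the pion and $\ell_\pi+\frac13\ell_\eta$ for the kaon.

The first average needs one strong vertex. In this background the only one is

$$\tfrac1{16}F^2\,{\rm tr}\,[\partial\Phi,\zeta]^2=\tfrac18F^2(\partial p)^2\zeta_{21}^2.$$

At zero momentum transfer $(\partial p)^2\to M_P^2p^2$, and the bubble is a mass derivative of the tadpole:

$$\langle\zeta_{12}^2\rangle=-p^2M_P^2\,\partial\ell_P/\partial M_P^2=-(\ell_P+\xi_P)\,p^2.$$

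The relative corrections are therefore

$$\delta_\pi=-2\ell_\pi-\xi_\pi+\tfrac13\ell_\eta,\qquad\delta_K=-2\ell_K-\xi_K+\tfrac14\ell_\pi+\tfrac1{12}\ell_\eta.\tag{11}$$

A counterterm contains either two derivatives or one quark mass. The former gives $M_P^2$. By charge conjugation and flavor symmetry, the latter gives $m_1+m_2\propto M_P^2$ or the sum of the sea masses. Thus, to next-to-leading order,

$$\ln(b_i^P/b_i^\chi)=\delta_P+k_iM_P^2+\kappa_i,\qquad\kappa_i\propto2M_K^2+M_\pi^2,\tag{12}$$

with the same $k_i$ and $\kappa_i$ for both mesons. As a check, $3M_\eta^2=4M_K^2-M_\pi^2$ gives for both

$$\frac{\partial\delta_P}{\partial\ln\nu^2}=\tfrac73\xi_P-\tfrac29(2\xi_K+\xi_\pi),\tag{13}$$

which has exactly the form of the counterterms.

The difference of the two equations (12) fixes $k_i$:

$$k_i(M_K^2-M_\pi^2)=\ln(b_i^K/b_i^\pi)-\delta_K+\delta_\pi.\tag{14}$$

Now let $m_{u,d}\to0$ at fixed $m_s$. Then $M_\eta^2$ falls by $M_\pi^2/3$, and $2M_K^2+M_\pi^2$ falls by $2M_\pi^2$. Using $M_\pi^2=2Bm_{ud}(1-\frac12\xi_\pi\bar l_3)$ [16] in $G_\pi$, we obtain

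$$\ln\frac{P_i}{P_i^V}=2\ln\frac{F_\pi}F-\xi_\pi\bar l_3-(2\ell_\pi+\xi_\pi)+\frac{\xi_\pi}9\Big(1+\ln\frac{M_\eta^2}{\nu^2}\Big)+k_iM_\pi^2+\frac{2M_\pi^2\,\kappa_i}{2M_K^2+M_\pi^2}.\tag{15}$$

The poorly known quantities are suppressed here. The constant $\kappa_i$ enters with weight 0.076, and corrections to Eq. (14) enter with weight $M_\pi^2/(M_K^2-M_\pi^2)=0.086$.

## III. Analysis of the Pion Amplitudes

Ref. [12] renormalizes nonperturbatively in two RI/SMOM schemes, which we call $\gamma$ and $q$. It then converts to $\overline{\rm MS}$ at one loop [17]. Its continuum results at $\mu=3$ GeV (Tables V and VI there), with statistical errors, are given in Table 1.

**Table 1: Lattice Input** ($10^{-2}\ {\rm GeV}^4$)

| Scheme | $P_7$ | $P_8$ |
|---|---|---|
| $\gamma$ | −2.680(22) | −10.960(95) |
| $q$ | −2.666(25) | −11.473(104) |

The 4.7% spread in $P_8$ is five times the statistical error, and Ref. [12] treats it as a truncation uncertainty. Most of it can be calculated.

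### A. Matching Beyond One Loop

After a Fierz transformation, $\Theta_8(\tau^+,\tau^+)=-2(\bar u_Ld_R)(\bar u_Rd_L)$. The operator $\Theta_7$ is the same product with crossed colors. The NDR scheme respects this transformation for these operators [18].

The amputated vertex contains two color tensors: $T$, in which color flows along each scalar bilinear, and the crossed tensor $\tilde T$. In the $\gamma$ scheme the projectors are the tree-level vertices of the two operators [17]. They share one Dirac structure, a product of two scalar traces. The renormalization conditions therefore fix the projected coefficients of $T$ and $\tilde T$ separately.

Let $\Lambda_{ij}$ be the matrix of these coefficients, equal to unity at tree level. The conversion matrix and its analogue for the scalar density are

$$R_{ij}=z^2\Lambda_{ij}^{\overline{\rm MS}},\qquad C_S=z\,\Lambda_S^{\overline{\rm MS}},\qquad z=Z_q^{\overline{\rm MS}}/Z_q^{\rm RI}.\tag{16}$$

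Flavor forbids closed quark loops through the operator, so every graph for $\Theta_8$ has two open quark lines. There are two cases.

1. The lines are not joined by gluons. Each bilinear then carries the symmetric momenta $p_1^2=p_2^2=(p_1-p_2)^2$. These graphs and their counterterms sum to $T\,(\Lambda_S^{\overline{\rm MS}})^2$.
2. The lines are joined. Double-line counting at fixed $\alpha_sN_c$ and $n_f/N_c$ gives $\tilde T$ at order $1/N_c$ and $T$ at order $1/N_c^2$. Evanescent counterterms arise only from such graphs and obey the same counting.

It follows, to all orders in $\alpha_s$, that

$$R_{88}=C_S^2+O(1/N_c^2),\qquad R_{87}=O(1/N_c).\tag{17}$$

In the chiral limit $P_7/P_8=O(1/N_c)$, so both remainders affect $P_8$ only at relative order $1/N_c^2$.

The factor $C_S$ is known to three loops [19]. With $a=\alpha_s/4\pi$ and $n_f=3$,

$$\begin{aligned}1/C_S^{\gamma}&=1-1.9789\,a-36.547\,a^2-1059.2\,a^3,\\1/C_S^{q}&=1-0.6455\,a-10.567\,a^2-385.7\,a^3.\end{aligned}\tag{18}$$

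Write $C_S=1+c_1a+\dots$. One-loop matching includes only the part $1+2c_1a$ of $C_S^2$. We therefore multiply the published $P_8$ by

$$\rho=\frac{C_S^2}{1+2c_1a}.\tag{19}$$

The result is exact at one loop, and exact through three loops at leading order in $1/N_c$. For $\alpha_s(3\ {\rm GeV})=0.245$ we find $\rho^\gamma=1.1325/1.0772=1.051$. Our input is thus

$$P_8=-0.1152\ {\rm GeV}^4,\qquad P_7=-0.0268\ {\rm GeV}^4.\tag{20}$$

For the matching error of $P_8$ we combine the full three-loop term (1.7%) with $2(\rho-1)/N_c^2=1.1\%$, giving 2.0%. The argument does not improve $P_7$. We assign it 5%, the size of $\rho-1$, although its scheme spread is much smaller.

### B. Extrapolation and Results

We use $M_\pi=139.4$ MeV, as on the ensembles of Ref. [12], together with $M_K=495.7$ MeV, $F_\pi=92.4(4)$ MeV and $\nu=0.77$ GeV. Then

$$\xi_\pi=0.01441,\quad\xi_K=0.1823,\quad\ell_\pi=-0.0493,\quad\ell_K=-0.1605,\quad\ell_\eta=-0.1460,$$

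so that $\delta_\pi=0.035$ and $\delta_K=0.114$.

We take $F_\pi/F=1.07(1)$ and $\bar l_3=3.3(7)$, which span the lattice averages [20]. We also use $m_{ud}(2\ {\rm GeV})=3.387(39)$ MeV, defined at $M_\pi=135$ MeV [20]. With $m(3\ {\rm GeV})/m(2\ {\rm GeV})=0.905$, this gives $2G_\pi^2=0.151(4)\ {\rm GeV}^4$ at 3 GeV. The bag parameters at that scale are

$$b_7^\pi=0.533,\quad b_8^\pi=0.763;\qquad b_7^K=0.688(12),\quad b_8^K=0.897(10),\tag{21}$$

the last two from Ref. [13]. Eq. (14) yields $k_7M_\pi^2=0.015$ and $k_8M_\pi^2=0.007$.

The sea term $\kappa_i$ is not fixed by these data. It is both nonfactorizable and Zweig suppressed. We assume that it vanishes for some $\nu$ between 0.5 and 1.2 GeV, so that Eq. (13) gives

$$\kappa_i=0\pm0.075.\tag{22}$$

The first four terms of Eq. (15) are $0.1353-0.0476+0.0841+0.0006$. Hence

$$P_7/P_7^V=1.206,\qquad P_8/P_8^V=1.197.\tag{23}$$

With $F=86.4$ MeV, Eq. (7) gives $({\cal M}^V_7,{\cal M}^V_8)=(0.257,\,1.115)$ at 3 GeV.

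To reach 2 GeV we evolve $y_i=m^2{\cal M}_i$, from which the factorizable running cancels. It obeys $dy/d\ln\mu=-(a\gamma_0+a^2\gamma_1)\,y$. Adding twice the mass anomalous dimension to the $n_f=3$ matrices of Ref. [18] gives

$$\gamma_0=\begin{pmatrix}18&-6\\0&0\end{pmatrix},\qquad\gamma_1=\begin{pmatrix}259&-77\\-201/2&83/2\end{pmatrix}.\tag{24}$$

With $\alpha_s(2\ {\rm GeV})=0.295$, the integrals over the interval are $\int a\,d\ln\mu=8.66\cdot10^{-3}$ and $\int a^2\,d\ln\mu=1.86\cdot10^{-4}$. Path ordering is negligible, and

$$\begin{pmatrix}{\cal M}_7\\{\cal M}_8\end{pmatrix}_{2\ {\rm GeV}}=0.819\begin{pmatrix}1.227&-0.074\\-0.021&1.008\end{pmatrix}\begin{pmatrix}{\cal M}_7\\{\cal M}_8\end{pmatrix}_{3\ {\rm GeV}}.\tag{25}$$

The result is $({\cal M}^V_7,{\cal M}^V_8)=(0.191,\,0.916)$.

### C. Testing the Matching and the Extrapolation

Both corrections can be tested on data not used above.

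In the $q$ scheme, Eq. (19) gives $\rho^q=1.015$ and $P_8=-0.1164\ {\rm GeV}^4$. The two schemes now differ by 1.0% instead of 4.7%, which is within our matching error. We use this value only as a check, because the $q$ projector admits a further $O(a^2)$ term, quadratic in the tensor part of the scalar vertex.

The extrapolation can be tested without kaon input. At fixed $m_s$, Eq. (15) has the form

$$P_8=P_8^V\left[1+3\xi_\pi\ln(\Lambda^2/M_\pi^2)\right].\tag{26}$$

Table V of Ref. [12] includes heavier pions at nearly the same lattice spacings. The ratio of $P_8$ at 302 MeV to its physical-mass value is $13.95/10.362$. At 341 MeV it is $14.39/9.849$. Solving Eq. (26) for $\Lambda$ gives $P_8/P_8^V=1.20$ and $1.21$, respectively, at the physical mass. Allowing for the heavier strange sea on those ensembles lowers both by about 0.02. They agree with Eq. (23).

## IV. The Electroweak Matrix Elements

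Our result in the valence limit, at $\mu=2$ GeV, is

$${\cal M}_7^V=0.19\pm0.02,\qquad{\cal M}_8^V=0.92\pm0.05.\tag{27}$$

**Table 2: Uncertainties** (percent)

| Source | ${\cal M}_7^V$ | ${\cal M}_8^V$ |
|---|---|---|
| Statistics | 1.2 | 0.9 |
| Lattice spacings | 2.6 | 2.6 |
| Continuum limit | 5.6 | 1.8 |
| Strange sea tuning | 2.6 | 2.6 |
| Finite volume | 0.9 | 0.9 |
| Matching | 6.8 | 2.0 |
| $F_\pi$, $F$, $\bar l_3$ | 1.4 | 1.4 |
| $k_i$, $\kappa_i$ | 1.1 | 1.1 |
| Higher chiral orders | 1.6 | 1.6 |
| Evolution | 3.0 | 1.0 |
| Total, in quadrature | 10.4 | 5.4 |

### A. Comments

The systematic entries in Table 2 are our own estimates.

- **Lattice spacings.** The continuum value combines two ensembles with weights 2.16 and −1.16. We propagate the errors of their spacings, 0.30% and 0.22%, as independent.
- **Continuum limit.** We take one third of the shift from the finer lattice to the continuum.
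- **Strange sea.** The two sea masses are 4.8% and 1.1% too large [13], which amounts to 8.7% after extrapolation. We use $\partial\ln P_i/\partial\ln m_s\simeq0.3$, as suggested by the difference between our two chiral limits.
- **Finite volume.** Ref. [12] finds this effect to be smaller than its statistical error, and we use that error.
- **Truncations.** We allow ±0.1 on the right side of Eq. (14), and half the square of Eq. (15) for higher chiral orders. The evolution errors exceed the whole effect of $\gamma_1$.

Eq. (27) depends on the correctness of Ref. [12], and the earlier pion calculations differ from it. The bare amplitudes of Ref. [11] are smaller by a factor of two on the same ensembles. Ref. [12] attributes this to normalization, and checks its own against published bag parameters.

The amplitudes of Ref. [10] are smaller by about 30%. They would require $k_8(M_K^2-M_\pi^2)\simeq0.5$ in Eq. (14), against 0.08 here. This favors Ref. [12] but is not decisive, since Refs. [12,13] share their renormalization constants. Our errors do not cover this disagreement.

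### B. The Three-Flavor Limit

Eqs. (7) and (8) give ${\cal M}_8^\chi=2B_0^2F_0\,b_8^\chi$ and ${\cal M}_7^\chi=\frac23B_0^2F_0\,b_7^\chi$. Here $B_0$ and $F_0$ are the leading three-flavor chiral couplings. They contain all the factorizable dependence on the strange sea and can be taken directly from the lattice. The chiral expansion is needed only for the nonfactorizable part.

Eq. (12) gives $(b_7^\chi,b_8^\chi)=(0.506,\,0.731)$ at 3 GeV. At 2 GeV this becomes

$$b_7^\chi=0.46\pm0.06,\qquad b_8^\chi=0.73\pm0.07.\tag{28}$$

The assumption (22) now enters with full weight. Besides the relevant entries of Table 2, we include the error of $G_\pi^2$ and 4% for higher orders. The latter is the change in the $\eta$ loop under $F_\pi\to F_0$.

Simulations with three degenerate flavors give $F_0=0.1502^{+56}_{-29}$ and $B_0^{\rm RGI}=4.22^{+15}_{-16}$, in units of 469(7) MeV [21]. Converting $B_0$ to $\overline{\rm MS}$ at 2 GeV multiplies it by 1.33(2) [20]. Taking the larger errors as independent, we find $2B_0^2F_0=0.98(10)\ {\rm GeV}^3$ and

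$${\cal M}_7^\chi=0.15\pm0.03,\qquad{\cal M}_8^\chi=0.72\pm0.10.\tag{29}$$

The central values of ${\cal M}_8$ in the two limits differ by about 20%, as much as the entire relative error in Eq. (3).

### C. Comparison with Other Analyses

**Table 3: Chiral-Limit Matrix Elements**

| | ${\cal M}_7$ | ${\cal M}_8$ |
|---|---|---|
| This work, valence limit | 0.19 ± 0.02 | 0.92 ± 0.05 |
| This work, three-flavor limit | 0.15 ± 0.03 | 0.72 ± 0.10 |
| Cirigliano *et al.* [2] | 0.22 ± 0.05 | 1.50 ± 0.27 |
| Rodríguez-Sánchez and Pich [6] | | 1.14 ± 0.53 |

Our ${\cal M}_8^V$ agrees with Ref. [6] and lies two standard deviations below Ref. [2]. Eq. (28) agrees with the quenched values 0.46(6)(2) and 0.82(7)(3) of Ref. [8].

The τ analyses can also be compared with ours at the level of the coefficient they measure. Eqs. (6) and (27) give

$$\langle{\cal O}_1\rangle^V=(-0.62\pm0.07)\cdot10^{-4}\ {\rm GeV}^6,\qquad\langle{\cal O}_8\rangle^V=(-5.5\pm0.4)\cdot10^{-4}\ {\rm GeV}^6.\tag{30}$$

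At the physical pion mass these are multiplied by $1+4\xi_\pi\ln(\Lambda_0^2/M_\pi^2)$ [7]. Taking $\Lambda_0$ within a factor of two of 0.77 GeV, this factor is $1.20\pm0.08$. For $n_f=3$, the coefficient of $1/Q^6$ in the V−A correlator is [2,22]

$$a_6=\left(4\pi\alpha_s+\tfrac{25}2\alpha_s^2\right)\langle{\cal O}_8\rangle+4\alpha_s^2\langle{\cal O}_1\rangle.\tag{31}$$

We assign this formula a 9% error, the square of its relative next-to-leading correction. The prediction is

$$a_6(2\ {\rm GeV})=(-32\pm4)\cdot10^{-4}\ {\rm GeV}^6.\tag{32}$$

In the same units, the τ analyses which model duality violation give $-32\pm9$ [4] and $-36^{+10}_{-7}$ [5]. Eq. (32) agrees with both, has about half their error, and uses no spectral data.

Ref. [2] found $-48.1\pm6.6$. Its larger ${\cal M}_8$ reflects both this larger $|a_6|$ and the 20% pion mass effect, which it did not remove.

## V. Conclusion

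We have determined the chiral-limit electroweak penguin contribution from the $\pi^-\to\pi^+$ amplitude. Two corrections were needed to exploit the precision of the lattice data. The higher-order matching raises $|P_8|$ by 5%, and removing the pion mass divides it by 1.20. Each was tested on data not used to fix it. The results are

$$[\epsilon'/\epsilon]^V_{\rm EWP}=(-9.2\pm0.5)\cdot10^{-4},\qquad[\epsilon'/\epsilon]^\chi_{\rm EWP}=(-7.2\pm1.0)\cdot10^{-4}.\tag{33}$$

The first has a 5% uncertainty, compared with 18% in Ref. [2] and 46% in Ref. [6]. To our knowledge it is the most precise chiral-limit determination. The second has a 14% uncertainty, which includes the strange sea effect omitted in Ref. [2]. It depends appreciably on the assumption (22), whose effect on the first is only 0.6%. A calculation of $P_8$ with three degenerate sea quarks would remove that assumption.

Neither number is the amplitude at the physical kaon mass, for which the direct lattice calculation [23] remains the best source. The matching factor (19) applies there too, as it does to any matrix element of $Q_8$ renormalized with the same projectors and kinematics.

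## References

1. S. Navas *et al.* (Particle Data Group), Phys. Rev. D **110**, 030001 (2024).
2. V. Cirigliano, J. F. Donoghue, E. Golowich and K. Maltman, hep-ph/0211420.
3. J. F. Donoghue and E. Golowich, Phys. Lett. B **478**, 172 (2000); M. Knecht, S. Peris and E. de Rafael, Phys. Lett. B **508**, 117 (2001).
4. D. Boito *et al.*, Phys. Rev. D **92**, 114501 (2015).
5. M. González-Alonso, A. Pich and A. Rodríguez-Sánchez, Phys. Rev. D **94**, 014017 (2016).
6. A. Rodríguez-Sánchez and A. Pich, arXiv:1811.06706.
7. A. Pich and A. Rodríguez-Sánchez, arXiv:2102.09308.
8. D. Bećirević *et al.*, hep-lat/0110006.
9. V. Cirigliano, W. Dekens, M. Graesser and E. Mereghetti, arXiv:1701.01443.
10. A. Nicholson *et al.*, arXiv:1805.02634.
11. W. Detmold, W. I. Jay, D. J. Murphy, P. R. Oare and P. E. Shanahan, arXiv:2208.05322.
12. P. Boyle *et al.*, arXiv:2508.01900 (version of April 2026).
13. P. A. Boyle *et al.* (RBC/UKQCD), arXiv:2404.02297.
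14. D. Bećirević and G. Villadoro, Phys. Rev. D **70**, 094036 (2004).
15. J.-P. Fatelo and J.-M. Gérard, Phys. Lett. B **347**, 136 (1995); T. Hambye *et al.*, hep-ph/9802300.
16. J. Gasser and H. Leutwyler, Ann. Phys. **158**, 142 (1984); Nucl. Phys. B **250**, 465 (1985).
17. P. A. Boyle, N. Garron, R. J. Hudspith, C. Lehner and A. T. Lytle, arXiv:1708.03552.
18. A. J. Buras, M. Misiak and J. Urban, Nucl. Phys. B **586**, 397 (2000).
19. A. Bednyakov and A. Pikelner, arXiv:2002.12758, Eqs. (14) and (23); B. A. Kniehl and O. L. Veretin, arXiv:2002.10894. For two loops, M. Gorbahn and S. Jäger, arXiv:1004.3997; L. G. Almeida and C. Sturm, arXiv:1004.4613.
20. Y. Aoki *et al.* (FLAG), arXiv:2111.09849 and arXiv:2411.04268.
21. G. S. Bali, S. Collins, W. Söldner and S. Weishäupl (RQCD), arXiv:2201.05591, Eq. (26).
22. V. Cirigliano, J. F. Donoghue, E. Golowich and K. Maltman, Phys. Lett. B **522**, 245 (2001).
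23. T. Blum *et al.* (RBC/UKQCD), Phys. Rev. D **91**, 074502 (2015).
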